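# Total variation asymptotics of rank-based models, in and out of equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ diffusions on the real line whose drifts and volatilities are functions of their ranks. We prove that, for large $n$, the Gaussian global fluctuations found by Kolli and Shkolnikov account for all of the dependence among the particles. The joint law of all $n$ particles at finitely many times is contiguous to an i.i.d. law, and the likelihood ratio is asymptotically the exponential of a quadratic statistic, although the two laws can be singular on path space. Local statistics on every scale are therefore those of independent particles. We also find the stationary gap distribution up to an error that vanishes in total variation, without the skew symmetry condition. It is a product of exponential laws, reweighted by a pair interaction generated by the second derivative of the variance profile.

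## 1. Introduction

This paper concerns the particle systems
$$dX_i(t)=b\big(F_n(t,X_i(t))\big)\,dt+\sigma\big(F_n(t,X_i(t))\big)\,dW_i(t),\qquad i=1,\dots,n,\tag{1.1}$$
where $F_n(t,x)=\frac1n\#\{j:X_j(t)\le x\}$, the $W_i$ are independent Brownian motions, $b:[0,1]\to\mathbb R$ and $\sigma:[0,1]\to(0,\infty)$. Thus the $k$-th particle from the left has drift $b(k/n)$ and volatility $\sigma(k/n)$. The system is well posed in law [BP]. In stochastic portfolio theory the $X_i$ are logarithmic capitalizations, and the gaps between consecutive particles encode the capital distribution curve [Fe], [BFK].

The macroscopic behavior of (1.1) is well understood. Put $a=\sigma^2/2$, $B(u)=\int_0^ub$ and $\Sigma(u)=\int_0^ua$. If the initial positions are i.i.d. with law $\lambda$, then $F_n$ converges to the solution of
$$R_t=-B(R)_x+\Sigma(R)_{xx},\qquad R(0,\cdot)=F_\lambda,\tag{1.2}$$
see [Sh], [JR], and [DSVZ] for large deviations. Let $\rho(t)$ be the law with distribution function $R(t,\cdot)$, and let $p(s,y;t,x)$ be the transition density of the i.i.d. particles
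$$d\bar X_i(t)=b\big(R(t,\bar X_i(t))\big)\,dt+\sigma\big(R(t,\bar X_i(t))\big)\,dW_i(t),\qquad \bar X_i(0)=X_i(0).\tag{1.3}$$
Kolli and Shkolnikov [KS, Theorem 1.2] proved that $G_n=\sqrt n\,(F_n-R)$, integrated against test functions, converges in law to the Gaussian field
$$G(t,x)=\int\mathfrak b(F_\lambda(y))\,p(0,y;t,x)\,dy+\int_0^t\!\!\int\sigma(R(s,y))\,R_x(s,y)^{1/2}\,p(s,y;t,x)\,\mathcal W(ds,dy).\tag{1.4}$$
Here $\mathfrak b$ is a Brownian bridge and $\mathcal W$ is an independent white noise.

Two basic questions lie beyond these results. The first is what the system looks like below the macroscopic scale. The coupling of (1.1) with (1.3) has an error of order $n^{-1/2}$, while the gaps are of order $n^{-1}$. The second is what the equilibrium is. The stationary gaps are independent exponential variables when $\sigma^2$ is affine, which is the skew symmetric case [HW], [PP], [IPBKF]. For other volatility profiles no general formula is known, and the mean field analysis of equilibrium in [Re] rests on explicit formulas. We answer both questions by determining the law of the entire configuration in total variation.

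For interaction through the drift alone, likelihood ratios of mean field systems go back to Sznitman [Sz] and Shiga and Tanaka [ST], who used Girsanov's theorem. See also [BZ] and [La] on the asymptotic independence of many particles. Very recently, Duerinckx and Jabin [DJ] obtained limits of likelihood ratios for kinetic systems with singular forces. None of these works allows interaction in the volatility. That case is different in kind: if $\sigma$ is strictly monotone, the quadratic variations show that the path laws of (1.1) and (1.3) are mutually singular for every $n$. Grass, Guillin and Poquet [GGP] proved entropy bounds for time marginals when the interaction in the diffusion matrix is small and has bounded divergence. In (1.1) it is discontinuous and of arbitrary size.

We work under the hypotheses of [KS].

**Assumption 1.1.** (a) The $X_i(0)$ are i.i.d. with a law $\lambda$ that has a bounded density and a finite moment of some order greater than $2$. (b) The functions $b$ and $\sigma$ have Hölder continuous derivatives on $[0,1]$.

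Two sequences of probability measures are *mutually contiguous* if the same sequences of events have vanishing probability under both. We write $L^2_0(\mu)$ for the centered functions in $L^2(\mu)$, and we identify a Hilbert–Schmidt operator with its kernel. If a symmetric Hilbert–Schmidt operator $h$ has eigenvalues $h_k$, then $\det_2(I-h)=\prod_k(1-h_k)e^{h_k}$. Our first main result is the following.

**Theorem 1.2.** *Let Assumption 1.1 hold and fix $0\le t_1<\dots<t_m$. Put $\mathbf X_i=(X_i(t_1),\dots,X_i(t_m))$, let $P_n$ be the law of $(\mathbf X_1,\dots,\mathbf X_n)$, and let $\mu$ be the law of $(\bar X_1(t_1),\dots,\bar X_1(t_m))$.*

*(a) There is a positive invertible operator $\mathcal C$ on $L_0^2(\mu)$, with $\mathcal C-I$ Hilbert–Schmidt, such that $n^{-1/2}\sum_i\varphi(\mathbf X_i)$ converges in law to $N(0,\langle\varphi,\mathcal C\varphi\rangle)$ for every $\varphi\in L^2_0(\mu)$. If $m=1$ and $\varphi'\in C_c(\mathbb R)$, then $\langle\varphi,\mathcal C\varphi\rangle=\operatorname{Var}\int\varphi'(x)G(t_1,x)\,dx$.*

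*(b) The laws $P_n$ and $\mu^{\otimes n}$ are mutually contiguous. With $h=I-\mathcal C^{-1}$,*
$$\frac{dP_n}{d\mu^{\otimes n}}(\mathbf x_1,\dots,\mathbf x_n)-\det{}_2(I-h)^{1/2}\exp\Big(\frac1n\sum_{i<j}h(\mathbf x_i,\mathbf x_j)\Big)\longrightarrow0\tag{1.5}$$
*in probability under either law.*

**Remark 1.3.** By contiguity the densities are uniformly integrable. Hence (1.5) holds in $L^1$, that is, in total variation, once the second term is capped at a level that grows slowly enough. Every statement that holds with high probability for an i.i.d. sample holds for the particles. Lemma 2.6 below also shows that any $o(n)$ of the $\mathbf X_i$ are asymptotically i.i.d. in total variation, and that
$$\lim_{n\to\infty}d_{TV}\big(\mathcal L(X_1(t),\dots,X_n(t)),\rho(t)^{\otimes n}\big)=d_{TV}\big(\mathcal L(G(t,\cdot)),\mathcal L(\mathfrak b(R(t,\cdot)))\big)<1.$$
These two consequences parallel those drawn in [DJ] for kinetic systems.

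The next theorem covers all local statistics in space and time.

**Theorem 1.4.** *Let Assumption 1.1 hold and fix $t>0$ and $m\in\mathbb N$. Let $A_n$ be Borel sets with $\rho(t)(A_n)\to0$, and let $t=t_0^n\le\dots\le t_m^n$ with $t_m^n\to t$. Then the total variation distance between the laws of*
$$\sum_{i:\,X_i(t)\in A_n}\delta_{(X_i(t_0^n),\dots,X_i(t_m^n))}\qquad\text{and}\qquad\sum_{i:\,\bar X_i(t)\in A_n}\delta_{(\bar X_i(t_0^n),\dots,\bar X_i(t_m^n))}$$
*tends to $0$.*

**Remark 1.5.** Local limit theorems for independent diffusions therefore transfer to (1.1). For example, rescale space near $x$ by $n$ and time after $t$ by $n^2$. The particles then converge, in finite-dimensional distributions, to independent Brownian motions of volatility $\sigma(R(t,x))$ started from a Poisson process of intensity $R_x(t,x)$. Intervals $A_n$ of intermediate length give the mesoscopic scales, and half-lines give the extreme particles.

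We turn to equilibrium. A constant added to $b$ does not affect the gaps, so we normalize $B(1)=0$.

**Assumption 1.6.** $b,\sigma\in C^2([0,1])$, $B(1)=0$, $B>0$ on $(0,1)$, and $b(0)>0>b(1)$.

These are the Oleinik and strict Lax conditions. They hold, after normalization, whenever $b$ is strictly decreasing. For large $n$ the gaps $Z_k=X_{(k+1)}-X_{(k)}$, $1\le k<n$, have a unique stationary law $\pi_n$; this is classical and is recovered in Section 6. Define
$$H=\frac Ba,\qquad r_k=nH(k/n),\qquad \pi_n^0=\bigotimes_{k=1}^{n-1}\operatorname{Exp}(r_k),\qquad e_k=r_kZ_k-1.$$
Let $M$ be the diffusion $dM=\sigma(M)H(M)\,dW$ in $(0,1)$. For $g\in C_c^\infty(0,1)$ put
$$\langle g,\mathcal C_\infty g\rangle=\int_0^1g^2\,du+\int_0^\infty\!\!\int_0^1a''(u)\,\mathbb E\big[(Hg)(M(s))\,\big|\,M(0)=u\big]^2\,du\,ds.\tag{1.6}$$
Our second main result gives the stationary law.

**Theorem 1.7.** *Let Assumption 1.6 hold. Then (1.6) defines a positive invertible operator $\mathcal C_\infty$ on $L^2(0,1)$, and $\mathcal C_\infty-I$ is Hilbert–Schmidt. The laws $\pi_n$ and $\pi_n^0$ are mutually contiguous. Let $h=I-\mathcal C_\infty^{-1}$, and let $h^n_{kl}$ be the average of $h$ over $(\frac{k-1}n,\frac kn)\times(\frac{l-1}n,\frac ln)$. Then*
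$$\frac{d\pi_n}{d\pi_n^0}-\det{}_2(I-h)^{1/2}\exp\Big(\frac1n\sum_{k<l}h^n_{kl}\,e_ke_l\Big)\longrightarrow0\tag{1.7}$$
*in probability under either law. Moreover:*

*(a) The joint law of any $o(n)$ stationary gaps is within $o(1)$, in total variation, of the corresponding marginal of $\pi_n^0$.*

*(b) $d_{TV}(\pi_n,\pi_n^0)\to0$ if and only if $\sigma^2$ is affine.*

**Remark 1.8.** The product formula of the skew symmetric case is thus correct for every volatility profile, in the bulk and at the edge, as long as one looks at $o(n)$ gaps. Globally it misses a long-range correlation of order $1/n$, whose quadratic form is nonnegative for convex $\sigma^2$ and nonpositive for concave $\sigma^2$. Correlations of this type are familiar from boundary driven lattice gases [Sp]. We obtain no rates in (1.5) or (1.7).

Section 2 collects analytic estimates and introduces *global* likelihood ratios. In Section 3 we linearize the particle system around (1.3). Section 4 contains our substitute for Girsanov's theorem. It refines the usual interpolation by the backward Kolmogorov equation (see e.g. [HRW]) by giving each particle its own adapted clock. Theorems 1.2 and 1.4 are proved in Section 5. In Section 6 we show that equilibrium is approached in total variation at a rate independent of $n$, and Section 7 completes the proof of Theorem 1.7.

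## 2. Preliminaries

Assumption 1.1 is in force in Sections 2–5. Fix $0<s_0<T$. Positive constants $C,c,\alpha$ may change from line to line. They may depend on $s_0$, $T$ and the order of the moment considered, but not on $n$. We write $\|\cdot\|_q$ for $L^q$ norms of random variables and $(\mathcal F_t)$ for the filtration. The pairs $\omega_i=(X_i(0),W_i)$ are i.i.d., $\bar X_i$ is a function of $\omega_i$, and the triples $(X_i,\bar X_i,\omega_i)$ are exchangeable.

### 2.1. The hydrodynamic limit and its transition density

We use the following results from [KS, Theorem 1.6 and Section 2.2].

**Proposition 2.1.** *The derivative $R_x$ is bounded on $[0,T]\times\mathbb R$. The variable $\bar X_i(t)$ has law $\rho(t)$, and its moment of some order greater than $2$ is bounded for $t\le T$. The density $p$ satisfies two-sided Gaussian bounds. For all $q<\infty$,*
$$\Big\|\sup_{t\le T}|X_i(t)-\bar X_i(t)|\Big\|_q\le Cn^{-1/2}.\tag{2.1}$$

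Since $R$ is Lipschitz in $x$ and is the distribution function of $\bar X_i(t)$, it is Hölder in $t$. Hence $p$ is the classical fundamental solution of the backward equation [Fr, Chapters 1 and 9]. With $r=t-s$,
$$|\partial_y^kp(s,y;t,x)|\le Cr^{-(1+k)/2}e^{-c(x-y)^2/r},\qquad k=0,1,2.\tag{2.2}$$
The forward equation has divergence form with bounded coefficients. Nash's estimate (see [Ar]) thus gives a $\beta\in(0,\frac12)$ such that
$$|p(s,y;t,x)-p(s,y;t',x')|\le C(d/\sqrt r)^\beta\,r^{-1/2}e^{-c(x-y)^2/r}\tag{2.3}$$
whenever $d:=|x-x'|+|t-t'|^{1/2}\le\sqrt r/2$. We also have
$$\Big|\int p(s,y;t,x)\,dy-1\Big|\le C\sqrt r.\tag{2.4}$$
Indeed, the $s$-derivative of the integral is $\int(a(R)_y-b(R))\,\partial_yp\,dy=O(r^{-1/2})$. Its limit as $s\uparrow t$ is $1$, as one sees by testing against a function of $x$.

**Lemma 2.2.** *The derivatives $R_t$ and $R_{xx}$ are bounded on $[s_0,T]\times\mathbb R$. For $s_0\le s<t\le T$ and $q<\infty$, the norms of $\partial_xp/p$, $\partial_x^2p/p$ and $\partial_sp/p$ in $L^q(p(s,x;t,y)\,dy)$ are at most $Cr^{-1/2}$, $Cr^{-1}$ and $Cr^{-1}$, respectively.*

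**Proof. Step 1.** The function $R$ is a weak solution of $R_t=(a(R)R_x)_x-b(R)R_x$, whose coefficients are Hölder. By interior Schauder estimates [Li, Chapter IV], $R_x$ is uniformly Hölder on $[s_0/4,T]\times\mathbb R$. Hence $R$ and $1-R$ solve there a nondivergence equation with Hölder coefficients. The moment bound gives $R\le C/(1+x^2)$ for $x\le0$ and $1-R\le C/(1+x^2)$ for $x\ge0$. Applying the interior estimates again, we get $|R_t|+|R_{xx}|\le C/(1+x^2)$ on $[s_0,T]\times\mathbb R$.

**Step 2.** Let $\Lambda(s,x)=\int_0^xdy/\sigma(R(s,y))$. By Step 1, $\Lambda_s$ is bounded, so $\Lambda(s,\bar X_i(s))$ is a Brownian motion with bounded drift on $[s_0,T]$. Write $u_f(s,x)=\int f(y)p(s,x;t,y)\,dy$ and $\mathcal Q=[s,s+r/2]\times[x-\sqrt r,x+\sqrt r]$. We claim that for bounded $f$ and every $q>1$,
$$\sup_{\mathcal Q}|u_f|\le C\,u_{|f|^q}(s,x)^{1/q}.$$
This follows from three applications of Hölder's inequality, each with exponent $q^{1/3}$. First remove the drift by Girsanov's theorem. Next compare a Gaussian law of variance in $[r/2,r]$ with one of variance $r$ whose mean differs by $O(\sqrt r)$. Finally restore the drift. All three densities have bounded moments of every order.

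The interior Schauder estimate on $\mathcal Q$ now gives $|\partial_x^ku_f(s,x)|\le Cr^{-k/2}u_{|f|^q}(s,x)^{1/q}$ for $k=1,2$. Duality yields the first two bounds, and the backward equation yields the third. $\square$

The squared Hellinger distance is subadditive over products. Lemma 2.2 therefore implies, for any $K\geq1$ and $s_i,s_i'\in[t-K\tau,t-\tau/K]\subset[s_0,t)$,
$$d_{TV}\Big(\bigotimes_ip(s_i,x_i;t,\cdot),\bigotimes_ip(s_i',x_i';t,\cdot)\Big)^2\le C_K\sum_i\Big(\frac{|s_i-s_i'|^2}{\tau^2}+\frac{|x_i-x_i'|^2}{\tau}\Big).\tag{2.5}$$

### 2.2. First estimates on the particles

Put $D_i(t)=F_n(t,X_i(t))-R(t,X_i(t))$ and $\Delta(t)=\sup_x|F_n(t,x)-R(t,x)|$.

**Lemma 2.3.** *(a) $\mathbb P(|X_1(t)-X_2(t)|\le\varepsilon)\le C\varepsilon^\alpha$ for $t\in[s_0,T]$.*

*(b) For $t\le T$, $q<\infty$ and $\varepsilon>0$, we have $\|\Delta(t)\|_q\le C_\varepsilon n^{-1/2+\varepsilon}$ and $\|D_1(t)\|_q\le Cn^{-1/2}$.*

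**Proof.** (a) The process $X_1-X_2$ has bounded drift and quadratic variation $2\int\tilde a\,ds$, with $\tilde a$ in a fixed interval $[a_0,a_1]\subset(0,\infty)$. Let $A=8a_1$, $\alpha=4a_0/A$ and $w(s,x)=r^{-\alpha/2}e^{-x^2/(Ar)}$, where $r=t-s+\varepsilon^2$. Then
$$w_s+\tilde aw_{xx}+C|w_x|\le\Big(-\frac{x^2}{2Ar^2}+\frac{2C|x|}{Ar}\Big)w\le C'w.$$
Itô's formula gives $\mathbb E\,w(t,X_1(t)-X_2(t))\le Ct^{-\alpha/2}$, which proves (a). In particular, at any fixed time there are almost surely no ties.

(b) Let $\bar\Delta(t)$ be the analogue of $\Delta(t)$ for (1.3). The Dvoretzky–Kiefer–Wolfowitz inequality gives $\|\bar\Delta(t)\|_q\le Cn^{-1/2}$. The first bound follows from $\Delta\le\bar\Delta+C\max_i|X_i-\bar X_i|$ and (2.1). For the second, sorting contracts $\ell^q$ distances, so
$$\frac1n\sum_i|D_i|^q=\frac1n\sum_k\Big|\frac kn-R(t,X_{(k)})\Big|^q\le C\bar\Delta^q+\frac Cn\sum_i|X_i-\bar X_i|^q.\qquad\square$$

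### 2.3. Global likelihood ratios

Let $Q_n$ be probability measures and $\mathcal H$ a separable Hilbert space. Let $S_n(\varphi)$ be random variables, linear in $\varphi$ on a dense subspace of $\mathcal H$, that converge under $Q_n$ to an isonormal Gaussian process $S$. There are two main examples.

* (I) $Q_n=\mu^{\otimes n}$ for a probability measure $\mu$, $\mathcal H=L_0^2(\mu)$, and $S_n(\varphi)=n^{-1/2}\sum_i\varphi(x_i)$.
* (II) $Q_n=\pi_n^0$, $\mathcal H=L^2(0,1)$, and $S_n(g)=T_n(g):=n^{-1/2}\sum_kg(k/n)e_k$ for Riemann integrable $g$.

Let $U_n(h)$ denote the exponent in (1.5) or (1.7), respectively. If $h$ has eigenpairs $(h_k,\varphi_k)$, then $U_n(h)$ converges in law, jointly with $S_n$, to
$$U(h)=\tfrac12\sum_kh_k\big(S(\varphi_k)^2-1\big).$$
For finite rank kernels built from the dense subspace, this follows from the central limit theorem and the law of large numbers. The general case follows from $\mathbb E\,U_n(h)^2\le\|h\|_{HS}^2/2$.

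**Definition 2.4.** A sequence of random variables $V_n$ is *global* if, for each $\varepsilon>0$, there are $\varphi=(\varphi_1,\dots,\varphi_N)$ and a bounded Lipschitz function $\chi$ with
$$\limsup_nQ_n\big(|V_n-\chi(S_n(\varphi))|>\varepsilon\big)\le\varepsilon.$$
A *global density* is a global and uniformly integrable sequence of probability densities.

Equivalently, a global density is a sequence of densities that can be so approximated in $L^1(Q_n)$. Global sequences converge in law, and continuous functions of global sequences are global. The $\varphi_j$ may be taken from any smaller dense subspace.

**Lemma 2.5.** *In example (I), let $\varpi$ be a measurable map. The conditional expectation of a global density given $\varpi(x_1),\dots,\varpi(x_n)$ is a global density for the image of $\mu$ under $\varpi$.*

**Proof.** It suffices to treat $\chi(S_n(\varphi))$ with $\varphi$ bounded. Let $\tilde\varphi=\mathbb E[\varphi\,|\,\varpi]$. Conditionally on the $\varpi(x_i)$, the vector $S_n(\varphi-\tilde\varphi)$ is a normalized sum of independent, bounded, centered terms. Its covariance converges to a deterministic limit by the law of large numbers. By Lindeberg's theorem, the conditional expectation equals $\tilde\chi(S_n(\tilde\varphi))+o_P(1)$, where $\tilde\chi$ is a Gaussian convolution of $\chi$. $\square$

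**Lemma 2.6.** *In example (I) or (II), let $L_n$ be a global density and $P_n=L_nQ_n$.*

*(a) Suppose that $S_n(\varphi)$ converges under $P_n$ to a centered Gaussian law for all $\varphi$ in a dense subspace. Then the limiting variances are $\langle\varphi,\mathcal C\varphi\rangle$, where $\mathcal C$ is positive and invertible and $\mathcal C-I$ is Hilbert–Schmidt. The laws $P_n$ and $Q_n$ are mutually contiguous. With $h=I-\mathcal C^{-1}$, we have $L_n-\det_2(I-h)^{1/2}e^{U_n(h)}\to0$ in probability. Finally, $d_{TV}(P_n,Q_n)$ converges to the distance between the Gaussian laws with covariances $\mathcal C$ and $I$.*

*(b) Let $\mathcal G_n$ be $\sigma$-algebras such that, under $Q_n$, every vector $S_n(\varphi)$ from a dense subspace is within $o_P(1)$ of a vector independent of $\mathcal G_n$. Then the restrictions of $P_n$ and $Q_n$ to $\mathcal G_n$ are at total variation distance $o(1)$.*

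**Proof.** Take $L^1$ approximations $\chi_j(S_n(\varphi^j))$ of $L_n$ with errors tending to $0$. The variables $\chi_j(S(\varphi^j))$ are Cauchy in $L^1$. Their limit $L$ is a function of $S$ with mean one, and $(L_n,S_n)\to(L,S)$ in law.

Under the hypothesis of (a), $L$ is the density of a centered Gaussian law with respect to the law of $S$. By the Feldman–Hájek theorem [Bo, Chapters 2 and 6], these two laws are equivalent and $\mathcal C$ has the stated properties. Diagonalizing $\mathcal C$ gives $L=\det_2(I-h)^{1/2}e^{U(h)}$. Since $L>0$ and $\mathbb EL=1$, Le Cam's first lemma [vdV, Lemma 6.4] gives mutual contiguity. The sequence $\det_2(I-h)^{1/2}e^{U_n(h)}$ also converges to $L$ jointly with $S_n$. It is therefore approximated in probability by the same variables $\chi_j(S_n(\varphi^j))$ as $L_n$ is. Lastly, $d_{TV}(P_n,Q_n)\to\frac12\mathbb E|L-1|$.

For (b), the conditional expectation of $\chi_j(S_n(\varphi^j))$ given $\mathcal G_n$ converges to a constant. Hence $\mathbb E[L_n\,|\,\mathcal G_n]\to1$ in $L^1$. $\square$

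## 3. Linearization of the particle system

In this section we express the errors $D_i$ and $X_i-\bar X_i$, to first order, through the independent variables $\omega_j$. For $\omega=(X(0),W)$, with associated solution $\bar X$ of (1.3), put
$$\Psi(t,x;\omega)=\int\big(\mathbf 1_{\{X(0)\le y\}}-F_\lambda(y)\big)\,p(0,y;t,x)\,dy-\int_0^tp(s,\bar X(s);t,x)\,\sigma(R(s,\bar X(s)))\,dW(s).$$
This variable is centered. Since $\bar X(s)$ has a bounded density, (2.2) gives $\|\Psi(t,x)\|_2\le C$ for $0<t\le T$. Splitting the stochastic integral at time $t-4d^2$ and using (2.3), we get
$$\|\Psi(t,x)-\Psi(t',x')\|_2\le Cd^\beta,\qquad t,t'\in[s_0,T].\tag{3.1}$$
We fix a progressively measurable version and define
$$\Gamma_i(t)=n^{-1/2}\sum_{j\ne i}\Psi(t,\bar X_i(t);\omega_j).$$

**Proposition 3.1.** *For $t\in[s_0,T]$, we have $\|\sqrt n\,D_1(t)-\Gamma_1(t)\|_2\le Cn^{-\alpha}$.*

**Proof. Step 1.** Let $t'=t+n^{-2}$, $\ell=n^{-3/4}$ and $J(x)=\int G_n(t,y)\,p(t,y;t',x)\,dy$. The function $F_n(t,\cdot)$ is monotone, $R(t,\cdot)$ is Lipschitz and $|G_n|\le\sqrt n$. Hence (2.2) and (2.4) give
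$$J(x_-)-Cn^{-1/4}\le G_n(t,x)\le J(x_+)+Cn^{-1/4}\tag{3.2}$$
whenever $x_+-x$ and $x-x_-$ lie in $[\ell,2\ell]$.

Put $\gamma(s,y)=p(s,y;t',x)$. Itô's formula and summation by parts, as in [KS, Lemma 5.2], give
$$J(x)=\int\gamma(0,y)G_n(0,y)\,dy-\frac1{\sqrt n}\sum_i\int_0^t\gamma(s,X_i)\,\sigma(F_n(s,X_i))\,dW_i+\mathcal R,$$
$$\mathcal R=\sqrt n\int_0^t\!\!\int\Big[\gamma_s(F_n-R)+\gamma_y\big(B_n(F_n)-B(R)\big)+\gamma_{yy}\big(\Sigma_n(F_n)-\Sigma(R)\big)\Big]dy\,ds.$$
Here $B_n(k/n)=\frac1n\sum_{j\le k}b(j/n)$, and $\Sigma_n$ is defined in the same way from $a$. The identity extends from compactly supported test functions to $\gamma$ by (2.2). Since $\gamma_s=-b(R)\gamma_y-a(R)\gamma_{yy}$, the terms linear in $F_n-R$ cancel, and
$$|\mathcal R|\le C\sqrt n\int_0^t\frac{\Delta(s)^2+n^{-1}}{t'-s}\,ds.$$
Lemma 2.3 yields $\|\mathcal R\|_q\le Cn^{-1/4}$ for all $q$.

**Step 2.** Let $\delta=n^{-\beta/8}$. Define $\Psi_\delta$ as $\Psi$, but with the stochastic integral stopped at time $t-\delta$, and put $\hat G(x)=n^{-1/2}\sum_j\Psi_\delta(t,x;\omega_j)$. We claim that for all $q$,
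$$\|J(x)-\hat G(x')\|_q\le Cn^{-\beta/32}\qquad\text{if }|x-x'|\le n^{-1/4}.\tag{3.3}$$

By (2.3), the initial terms differ by $O(n^{-\beta/4})$ in $L^q$. On $[0,t-\delta]$, the $i$-th integrands differ by at most
$$C\delta^{-1}\big(|X_i-\bar X_i|+\Delta+n^{-\beta/4}\big).$$
By the Burkholder–Davis–Gundy inequality, this interval contributes $O(n^{-\beta/8})$. On $[t-\delta,t]$, an integration by parts gives
$$\frac1n\sum_i\gamma(s,X_i)^2\le\int\gamma^2R_x\,dy+\Delta(s)\int|\partial_y(\gamma^2)|\,dy\le\frac C{\sqrt{t'-s}}+\frac{C\Delta(s)}{t'-s}.$$
This interval therefore contributes $O(\delta^{1/4}+n^{-1/5})$, and (3.3) follows.

**Step 3.** The exponent in (3.3) does not depend on $q$. Taking $q$ large, we see that the maximum of $|J(x)-\hat G(x')|$ over all such pairs in the grid $\ell\mathbb Z\cap[-2n,2n]$ is $O(n^{-\alpha})$ in $L^4$.

Let $x^*$ be the point of $\ell\mathbb Z$ nearest to $\bar X_1(t)$, and let $A=\{|\bar X_1(t)|\le n\}$. Both $A^c$ and $\{|X_1(t)-\bar X_1(t)|>n^{-1/3}\}$ have probability $O(n^{-2})$. Apply (3.2) at $x=X_1(t)$ off these events, and use $|G_n|+|J|\le C\sqrt n$ on them. We obtain
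$$\|\sqrt n\,D_1(t)-\hat G(x^*)\mathbf 1_A\|_2\le Cn^{-\alpha}.$$

Since $\|\Psi_\delta(t,x)\|_q\le C\delta^{-1/2}$, another maximum over the grid shows that the term $j=1$ of $\hat G(x^*)\mathbf 1_A$ is $O(n^{-1/4})$ in $L^2$. Given $\omega_1$, the other terms are i.i.d. and centered. By (3.1) and $\|\Psi-\Psi_\delta\|_2\le C\delta^{1/4}$, their sum differs from $\Gamma_1(t)$ by $O(\ell^\beta+\delta^{1/4}+n^{-1})$ in $L^2$. $\square$

Next we consider the ratio of the true variance to the decoupled one,
$$v_i(t)=\frac{a(F_n(t,X_i(t)))}{a(R(t,X_i(t)))}.$$
Fix $K\ge2$ with $1/K\le v_i\le K$. We have $|v_i-1|\le C|D_i|$, so $\sum_i\mathbb E(v_i-1)^2\le C$. The following estimate holds uniformly in $n$ and on all time scales.

**Proposition 3.2.** *For $t,t'\in[s_0,T]$, we have $\sum_i\mathbb E\,|v_i(t)-v_i(t')|^2\le C|t-t'|^\alpha$.*

**Proof.** Let $r=|t-t'|$. Proposition 3.1 and (3.1), applied conditionally on $\omega_1$, give
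$$n\,\mathbb E|D_1(t)-D_1(t')|^2\le C(r^\beta+n^{-\alpha}).$$
If $X_1$ and $X_2$ are ordered differently at times $t$ and $t'$, then either $|X_1(t)-X_2(t)|\le r^{1/4}$, or $X_1-X_2$ has an increment larger than $r^{1/4}$. By Lemma 2.3(a), this has probability at most $Cr^\alpha$. The left-hand side above is therefore also at most $Cnr^\alpha$. Use the first bound when $r\ge n^{-2/\alpha}$ and the second otherwise. With a smaller $\alpha$, the left-hand side is then at most $Cr^\alpha$ in both cases.

Finally, since $a'$ is Hölder,
$$|v_1(t)-v_1(t')|\le C|D_1(t)-D_1(t')|+C|D_1(t')|\,\big|R(t,X_1(t))-R(t',X_1(t'))\big|^{\alpha}.$$
The Cauchy–Schwarz inequality and Lemma 2.3(b) control the last term. $\square$

For independent $\omega$ and $\omega'$, let $\Phi(t;\omega,\omega')$ solve the linear equation
$$d\Phi=\big(R_x\,\Phi+\Psi(t,\bar X(t);\omega')\big)\big(b'(R)\,dt+\sigma'(R)\,dW\big),\qquad\Phi(0)=0.\tag{3.4}$$
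Here $\bar X$ and $W$ belong to $\omega$, and $R$ and $R_x$ are evaluated at $(t,\bar X(t))$. The solution is square integrable. Its mean over $\omega'$ solves the homogeneous equation and so vanishes.

**Proposition 3.3.** *Let $\xi_i=\sqrt n\,(X_i-\bar X_i)$. For every $t\le T$,*
$$\Big\|\xi_1(t)-n^{-1/2}\sum_{j\ne1}\Phi(t;\omega_1,\omega_j)\Big\|_2\longrightarrow0.$$

**Proof.** For each $s>0$, Proposition 3.1, Lemma 2.2 and (2.1) give
$$\sqrt n\,\big(F_n(s,X_1)-R(s,\bar X_1)\big)=\Gamma_1(s)+R_x(s,\bar X_1)\,\xi_1(s)+o_{L^2}(1).$$
The left-hand side is bounded in $L^4$, and the error is bounded in $L^2$, uniformly in $s\le T$. Expanding $b$ and $\sigma$, we find that $\xi_1$ solves (3.4) with source $\Gamma_1$, up to errors in the coefficients that tend to $0$ in $L^2(ds\otimes d\mathbb P)$. By linearity, the sum in the statement solves this equation exactly. Gronwall's lemma concludes the proof. $\square$

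## 4. Decoupling in total variation

We now show that, over a short time interval, the particles are conditionally independent up to an error that is small uniformly in $n$.

A direct comparison with (1.3) fails. The volatilities differ by a vector of $\ell^2$ norm of order one, and the resulting error $\int^tds/(t-s)$ diverges. We cancel the divergence by means of the clocks
$$\theta_i(s)=t-\int_{2s-t}^sv_i(r)\,dr,$$
which forecast the remaining variance of each particle from its recent past.

**Proposition 4.1.** *For $t\in[2s_0,T]$ and $0<\tau\le s_0/K$,*
$$\mathbb E\,d_{TV}\Big(\mathcal L\big(X(t)\,|\,\mathcal F_{t-\tau}\big),\ \bigotimes_{i=1}^np\big(\theta_i(t-\tau),X_i(t-\tau);t,\cdot\big)\Big)\le C\tau^\alpha.$$

**Proof.** Let $f:\mathbb R^n\to[-1,1]$ be continuous, and set
$$u(\theta,x)=\int f(y)\prod_ip(\theta_i,x_i;t,y_i)\,dy.$$
The clocks are adapted and Lipschitz. They satisfy $(t-s)/K\le t-\theta_i(s)\le K(t-s)$ and
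$$\dot\theta_i(s)=2v_i(2s-t)-v_i(s),\qquad\theta_i(s)-s=-\int_{2s-t}^s(v_i-1)\,dr.\tag{4.1}$$
By Itô's formula and the backward equation in each pair $(\theta_i,x_i)$, the drift of $u(\theta(s),X(s))$ is $\sum_i(A_i\,\partial_{x_i}^2u+A_i'\,\partial_{x_i}u)$, where
$$A_i=v_i(s)\,a(R(s,X_i))-\dot\theta_i\,a(R(\theta_i,X_i)),\qquad A_i'=b(F_n(s,X_i))-\dot\theta_i\,b(R(\theta_i,X_i)).$$
Since $R_t$ is bounded, (4.1) gives
$$|A_i|\le C|v_i(s)-v_i(2s-t)|+C|\theta_i(s)-s|,$$
$$|A_i'|\le C\big(|D_i(s)|+|D_i(2s-t)|+|\theta_i(s)-s|\big).$$
By Proposition 3.2 and Lemma 2.3, $\mathbb E\sum_iA_i^2\le C(t-s)^\alpha$ and $\mathbb E\sum_i(A_i')^2\le C$.

The sum $\sum_iA_i\partial_{x_i}^2u$ is the integral of $f\sum_iA_i\,\partial_x^2p/p$ against the product measure. Under that measure the ratios $\partial_x^2p/p$ are independent and centered. Lemma 2.2 therefore gives
$$\Big|\sum_iA_i\,\partial_{x_i}^2u\Big|\le\frac C{t-s}\Big(\sum_iA_i^2\Big)^{1/2},\qquad\Big|\sum_iA_i'\,\partial_{x_i}u\Big|\le\frac C{\sqrt{t-s}}\Big(\sum_i(A_i')^2\Big)^{1/2}.$$
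These bounds do not depend on $f$. The expectation of their integral over $[t-\tau,t]$ is at most $C\tau^\alpha$, with a smaller $\alpha$.

As $s\uparrow t$, the bounded process $u(\theta(s),X(s))$ tends to $f(X(t))$. Take conditional expectations given $\mathcal F_{t-\tau}$, and then the supremum over a countable family of functions $f$ that determines the total variation distance. $\square$

## 5. Identification of the likelihood ratio

The main step towards Theorem 1.2 is the case of two times.

**Proposition 5.1.** *For $t>0$, the law of $(X_i(0),X_i(t))_{i\le n}$ has a global density with respect to the law of $(\bar X_i(0),\bar X_i(t))_{i\le n}$.*

**Proof. Step 1.** Letting $\tau\to0$ in Proposition 4.1 with $n$ fixed, and using $p>0$, we see that the density exists.

Now fix $\varepsilon>0$, and choose $\tau$ so that the bound in Proposition 4.1 is less than $\varepsilon$. Put $s=t-\tau$, and restrict the $\omega_i$ to $[0,s]$. Let
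$$\vartheta_i=(\theta_i(s),X_i(s)),\qquad\bar\vartheta(\omega_i)=(s,\bar X_i(s)).$$
For each $r>0$, Proposition 3.1 gives $\sqrt n\,(v_1(r)-1)=(a'/a)(R(r,\bar X_1(r)))\,\Gamma_1(r)+o_{L^2}(1)$, and both sides are bounded in $L^2$. Together with (4.1) and Proposition 3.3, this yields
$$\sqrt n\,\big(\vartheta_1-\bar\vartheta(\omega_1)\big)=n^{-1/2}\sum_{j\ne1}\Theta(\omega_1,\omega_j)+o_{L^2}(1).$$
The kernel $\Theta$ is $\mathbb R^2$-valued, square integrable and centered in its second argument.

Approximate $\Theta$ in $L^2$ by $\sum_{k\le N}\phi_k(\omega)\psi_k(\omega')$, where the $\phi_k$ are bounded and the $\psi_k$ are bounded, centered and orthonormal. Let $\kappa:\mathbb R^N\to\mathbb R^N$ round to a fine grid inside a large cube and vanish outside it. Define
$$\tilde\vartheta_i=\bar\vartheta(\omega_i)+n^{-1/2}\sum_k\kappa_k(S_n(\psi))\,\phi_k(\omega_i).$$
By these choices, $\limsup_n\sum_i\mathbb E|\vartheta_i-\tilde\vartheta_i|^2$ can be made as small as we like.

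Given $\omega_1,\dots,\omega_n$, let $Y_i$ be independent with densities $p(\tilde\vartheta_i;t,\cdot)$. By Proposition 4.1 and (2.5), we can arrange that for large $n$ the laws of $(X_i(0),Y_i)_{i\le n}$ and $(X_i(0),X_i(t))_{i\le n}$ are within $2\varepsilon$ in total variation.

**Step 2.** Let $\nu_z$ be the law of $(\omega,y)$ when, given $\omega$, the variable $y$ has density $p(\bar\vartheta(\omega)+\sum_kz_k\phi_k(\omega);t,\cdot)$. Thus $\nu_0$ is the law of $(\omega_1,\bar X_1(t))$.

Near $z=0$ these densities are positive and continuously differentiable in $z$. Their scores have bounded fourth moments by Lemma 2.2, so the Fisher information is continuous. The family is therefore locally asymptotically normal at $0$ [vdV, Lemma 7.6 and Theorem 7.2]. Write $\dot\ell$ for its score and $\mathcal I$ for its information matrix.

The vector $\mathbf z=\kappa(S_n(\psi))$ takes finitely many values and depends only on the $\omega_i$. Hence the law of $(\omega_i,Y_i)_{i\le n}$ has the density
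$$\exp\big(\mathbf z\cdot S_n(\dot\ell)-\tfrac12\,\mathbf z\cdot\mathcal I\mathbf z+o_P(1)\big)$$
with respect to $\nu_0^{\otimes n}$. This sequence is global, because $\kappa$ is continuous almost everywhere.

The score is centered given $\omega$, so $S(\dot\ell)$ is independent of $S(\psi)$. The limit of the density therefore has mean one, and the sequence is uniformly integrable. By Lemma 2.5, the law of $(X_i(0),Y_i)_{i\le n}$ has a global density. Since $\varepsilon$ was arbitrary, the proposition follows. $\square$

**Proof of Theorem 1.2. Step 1.** By Lemma 2.5, in order to show that $dP_n/d\mu^{\otimes n}$ is a global density we may assume that $t_1=0$.

Each $\rho(t_j)$ satisfies Assumption 1.1(a). Let $L_n^{(j)}$ be the density of Proposition 5.1 for the system started from $\rho(t_j)^{\otimes n}$ and run for time $t_{j+1}-t_j$. By the Markov property, $dP_n/d\mu^{\otimes n}=\prod_jL_n^{(j)}$, and each factor has conditional mean one given the earlier positions.

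Let $L$ be a partial product and $L'$ the next factor, and let $\chi,\chi'$ be bounded approximations of them. Then
$$\|LL'-\chi\chi'\|_1\le\|L-\chi\|_1+\|\chi\|_\infty\|L'-\chi'\|_1.$$
By induction, the product is a global density.

**Step 2.** Let $\varphi\in C_c^\infty(\mathbb R^m)$. Taylor's formula, Proposition 3.3 and the Hoeffding projection give
$$\frac1{\sqrt n}\sum_i\Big(\varphi(\mathbf X_i)-\int\varphi\,d\mu\Big)=\frac1{\sqrt n}\sum_i\Big(\varphi(\bar{\mathbf X}_i)-\int\varphi\,d\mu+\varphi^*(\omega_i)\Big)+o_P(1),$$
where
$$\varphi^*(\omega')=\sum_{j=1}^m\mathbb E_\omega\big[\partial_j\varphi(\bar{\mathbf X}(\omega))\,\Phi(t_j;\omega,\omega')\big].$$
The limit is centered Gaussian with variance $\operatorname{Var}(\varphi(\bar{\mathbf X})+\varphi^*)$. Lemma 2.6(a) now gives (b) and the properties of $\mathcal C$.

Contiguity extends the central limit theorem from this dense class to all of $L^2_0(\mu)$. For $m=1$ the statistic equals $-\int\varphi'G_n(t_1,\cdot)\,dx$, so its limit is given by (1.4). $\square$

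**Proof of Theorem 1.4.** Let $\mathcal J=\{i:X_i(t)\in A_n\}$. First consider time $t$ under $\rho(t)^{\otimes n}$. Replace the points in $A_n$ by independent samples from $\rho(t)(\cdot\,|\,A_n^c)$, and recenter. For bounded $\varphi$, this changes $S_n(\varphi)$ by $O(\rho(t)(A_n)^{1/2})$ in $L^2$. The result is independent of $\mathcal J$ and of the positions in $A_n$. Lemma 2.6(b) thus proves the theorem for $m=0$. By contiguity, we also have $\mathbb P(1\in\mathcal J)=\mathbb E|\mathcal J|/n\to0$.

Now consider one step, from $s=t_{j-1}^n$ to $s+\tau=t_j^n>s$. Apply Proposition 4.1 with terminal time $s+\tau$, and then (2.5) and (4.1) to the coordinates in $\mathcal J$. The expected distance between $\mathcal L((X_i(s+\tau))_{i\in\mathcal J}\,|\,\mathcal F_s)$ and $\bigotimes_{i\in\mathcal J}p(s,X_i(s);s+\tau,\cdot)$ is at most
$$C\tau^\alpha+C\sup_{r\le T}\mathbb E\big[nD_1(r)^2\,\mathbf 1_{\{1\in\mathcal J\}}\big]^{1/2}\le C\tau^\alpha+C\,\mathbb P(1\in\mathcal J)^{1/4}.$$
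This tends to $0$. Summing over the $m$ steps finishes the proof. $\square$

## 6. Convergence to equilibrium, uniformly in $n$

From now on Assumption 1.6 is in force, so $H(u)$ is comparable to $u(1-u)$. Let $R$ solve $R'=H(R)$ with $R(0)=\frac12$, and let $\lambda$ be the law with distribution function $R$. It has a bounded density and exponential tails, and $R$ is a stationary solution of (1.2). We start (1.1) from $\lambda^{\otimes n}$ and write $\pi_n^t$ for the law of the gaps at time $t$. Constants in this section depend only on $b$ and $\sigma$.

**Proposition 6.1.** *For all large $n$ and all $t\ge0$, we have $d_{TV}(\pi_n^t,\pi_n)\le Ce^{-ct}$.*

The proof bounds the gradient of the semigroup $\mathsf P_t$ of (1.1) through the meeting times $\tau_{ij}=\inf\{t:X_i(t)=X_j(t)\}$. A related representation of the derivative of a reflected Brownian motion by a random walk was used in [BB].

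**Lemma 6.2.** *Let $f:\mathbb R^n\to[-1,1]$ be a continuous function of the gaps. Let $x,x'\in\mathbb R^n$ each have distinct coordinates, and put $w=x'-x$. Then*
$$|\mathsf P_{t+1}f(x')-\mathsf P_{t+1}f(x)|\le C\int_0^1\Big(\frac1n\sum_{i,j}(w_i-w_j)^2\,\mathbb P_{x+rw}(\tau_{ij}>t)\Big)^{1/2}dr.$$

**Proof. Step 1.** Let $\mathsf E$ be the transition operator of the Euler scheme for (1.1) with step $\delta$, with ties broken by labels. As $\delta\to0$, the scheme converges in law to (1.1) from every starting point. Indeed, any limit point is an Itô process with bounded drift and uniformly nondegenerate diffusion matrix. It therefore spends no time at ties, and so it solves the martingale problem, which is well posed.

After sorting, one step of the scheme is
$$y\mapsto\operatorname{sort}\big(y+\delta\mathbf b+\sqrt\delta\,\boldsymbol\sigma\eta\big),$$
where $\mathbf b=(b(k/n))_k$, $\boldsymbol\sigma=\operatorname{diag}(\sigma(k/n))$ and $\eta$ is standard Gaussian. Hence $\mathsf E$ preserves symmetric Lipschitz functions, and for them $\nabla\mathsf E\psi=\mathsf E\nabla\psi$ away from ties.

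The segment from $x$ to $x'$ contains only finitely many points with ties. Iterating and letting $\delta\to0$, we obtain for every symmetric $\psi\in C_b^1$ that
$$\mathsf P_t\psi(x')-\mathsf P_t\psi(x)=\int_0^1\sum_iw_i\,\mathsf P_t\partial_i\psi(x+rw)\,dr.\tag{6.1}$$

**Step 2.** We show that $\mathsf P_1f$ is Lipschitz, with a constant independent of $n$, using a coupling by change of measure as in [ATW]. Run two sorted schemes from $y$ and $y'$. At each step, shift the noise of the second so as to move it towards the first by $\delta|y-y'|$, or by the remaining distance if that is smaller.

Sorting contracts Euclidean distance, so the two schemes agree after $1/\delta$ steps. The relative entropy of the shifted noise is at most $|y-y'|^2/(2\min\sigma^2)$. Pinsker's inequality and the limit $\delta\to0$ give the claim.

After convolution with a radial mollifier, it thus suffices to estimate (6.1) for symmetric $\psi\in C_b^1$ with $|\nabla\psi|\le C$ and $\sum_i\partial_i\psi=0$.

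**Step 3.** Started from a point with $x_i=x_j$, the law of the system is invariant under exchanging $i$ and $j$. This exchange reverses the sign of $\partial_i\psi-\partial_j\psi$. The strong Markov property at $\tau_{ij}$ therefore gives
$$\sum_iw_i\,\mathsf P_t\partial_i\psi(y)=\frac1{2n}\sum_{i,j}(w_i-w_j)\,\mathbb E_y\big[(\partial_i\psi-\partial_j\psi)(X(t));\,\tau_{ij}>t\big].$$
Since $\sum_{i,j}(\partial_i\psi-\partial_j\psi)^2=2n|\nabla\psi|^2\le Cn$, the Cauchy–Schwarz inequality completes the proof. $\square$

For $\kappa>0$ and $\bar x=\frac1n\sum_ix_i$, put
$$V(x)=\frac1{n^2}\sum_{i,j}\cosh\big(\kappa(x_i-x_j)\big),\qquad V_i(x)=\cosh\big(\kappa(x_i-\bar x)\big).$$

**Lemma 6.3.** *For small $\kappa$ and all large $n$, we have $\mathbb P_x(\tau_{12}>t)\le C\,(V+V_1+V_2)(x)\,e^{-ct}$.*

**Proof. Step 1.** The functions $V$ and $V_i$ are invariant under common translations. In applying the generator $\mathcal A$ to them, we may therefore use the centered drifts $b_k=b(k/n)-\frac1n\sum_jb(j/n)$. By Assumption 1.6, for large $n$,
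$$\frac1n\sum_{j\le k}b_j\ge c\,\frac kn\Big(1-\frac kn\Big).$$
Write $V=E_+E_-$ with $E_\pm=\frac1n\sum_ke^{\pm\kappa y_k}$, where $y_1\le\dots\le y_n$ are the coordinates, translated so that $y_{\lceil n/2\rceil}=0$. Summation by parts gives
$$\pm\frac1n\sum_kb_ke^{\pm\kappa y_k}\le-\frac c{n^2}\sum_{k<l}\big|e^{\pm\kappa y_l}-e^{\pm\kappa y_k}\big|\le-\frac c2\,(E_\pm-1)^+.$$
Moreover,
$$(E_+-1)^+E_-+(E_--1)^+E_+\ge V/2-2,$$
as one sees by distinguishing whether or not $\max(E_+,E_-)\ge2$. The second order terms in $\mathcal AV$ are at most $C\kappa^2V$. For small $\kappa$ we conclude that $\mathcal AV\le-cV+C$.

**Step 2.** By Jensen's inequality, $E_\mp\ge e^{\mp\kappa\bar y}$, where $\bar y$ is the mean of the $y_k$. So the fraction of particles at or beyond $x_i$, on the side away from $\bar x$, is at most $Ve^{-\kappa|x_i-\bar x|}\le V/V_i$.

If $V_i/V$ exceeds a large constant, particle $i$ thus has an extreme rank. Since $b(0)>0>b(1)$, its drift then points towards $\bar x$ and is bounded away from zero. Hence $\mathcal AV_i\le-cV_i+CV$ for small $\kappa$. For a large constant $N$, the function $U=NV+V_1+V_2$ consequently satisfies $\mathcal AU\le-cU+C$.

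**Step 3.** We finish as in the proof of Harris' theorem in [HM]. Let $\mathsf Kf(x)=\mathbb E_x[f(X(1));\,\tau_{12}>1]$. By Step 2, $\mathsf KU\le e^{-c}U+C$.

On a sublevel set $\{U\le u_0\}$, the distance $|x_1-x_2|$ is bounded. The process $X_1-X_2$ has bounded drift and volatility bounded below, so $\mathsf K1\le1-c(u_0)$ on that set. Choosing first $u_0$ large and then $\varepsilon$ small, we get $\mathsf K(1+\varepsilon U)\le(1-c')(1+\varepsilon U)$ everywhere, with $c'>0$. Iterating proves the lemma. $\square$

**Proof of Proposition 6.1.** Let $s\in[0,1]$, and apply Lemma 6.2 with $x=\bar X(s)$ and $x'=X(s)$. The vector $\bar X(s)$ has law $\lambda^{\otimes n}$, and $w=\xi(s)/\sqrt n$. By exchangeability,
$$d_{TV}(\pi_n^{t+1+s},\pi_n^{t+1})\le C\int_0^1\mathbb E\big[(\xi_1(s)-\xi_2(s))^2\,\mathbb P_{x+rw}(\tau_{12}>t)\big]^{1/2}dr.$$
The variables $\xi_i(s)$ are bounded in $L^4$ by (2.1). The function $V+V_1+V_2$ is convex. For small $\kappa$, it has bounded expectation at both $X(s)$ and $\bar X(s)$, because $\lambda$ has exponential tails and the coefficients are bounded. Lemma 6.3 and the Cauchy–Schwarz inequality bound the right-hand side by $Ce^{-ct}$.

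Thus $\pi_n^t$ converges in total variation at this rate, and its limit is stationary. Lemmas 6.2 and 6.3 also show that the gap laws from any two starting points without ties merge. The stationary law is therefore unique. $\square$

## 7. Identification of the stationary law

It remains to pass from i.i.d. positions to independent gaps. Let $Q_n$ be the law of the order statistics $Y_1<\dots<Y_n$ of an i.i.d. sample from $\lambda$. Let $\Pi_n$ be the law of an ordered configuration whose gaps have law $\pi_n^0$, and for which $\zeta=\sqrt n\,Y_{\lceil n/2\rceil}$ is an independent standard Gaussian variable.

Under $\Pi_n$ we use Definition 2.4 with the statistics $(\zeta,T_n)$ and $\mathcal H=\mathbb R\oplus L^2(0,1)$. We write $F_n$ for the empirical distribution function of the $Y_k$, and put $G_n=\sqrt n\,(F_n-R)$ and $S_n(\varphi)=\sqrt n\int\varphi\,d(F_n-R)$.

**Lemma 7.1.** *(a) Let $\varphi'\in C_c^1(\mathbb R)$ and $f=\varphi'\circ R^{-1}$. Under $\Pi_n$,*
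$$S_n(\varphi)=\zeta\int_0^1f+T_n(g)+o_P(1),\qquad g(u)=\frac1{H(u)}\Big(\mathbf 1_{\{u>1/2\}}\int_0^1f-\int_0^uf\Big).$$

*(b) The laws $Q_n$ and $\Pi_n$ are mutually contiguous, and $dQ_n/d\Pi_n$ is a global density.*

**Proof. Step 1.** Put $y_k=R^{-1}(\frac k{n+1})$, $\delta_k=Y_k-y_k$ and $\tilde k=\min(k,n+1-k)$. Under $\Pi_n$, $Y_k$ equals $\zeta/\sqrt n$ plus a signed sum of the independent gaps $(1+e_j)/r_j$ between ranks $\lceil n/2\rceil$ and $k$. We have $(R^{-1})'=1/H$, and $r_j$ is comparable to $\min(j,n-j)$. Comparing sums with integrals and using Kolmogorov's maximal inequality, we obtain
$$|\mathbb E\delta_k|\le C/\tilde k,\qquad\mathbb E\delta_k^2\le C/\tilde k,\qquad\max_k|\delta_k|=O_P(1).\tag{7.1}$$
Taylor's formula now gives $S_n(\varphi)=n^{-1/2}\sum_k\varphi'(y_k)(Y_k-\mathbb EY_k)+o_P(1)$. Collecting the coefficients of $\zeta$ and of each $e_j$ proves (a).

**Step 2.** We claim that $\int G_n^2\,dx$ is tight under both laws. Under $Q_n$ its mean is $\int R(1-R)\,dx<\infty$. For $\Pi_n$, Fubini's theorem gives
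$$\int(F_n-R)^2\,dx\le2\sum_k\int_{(k-1)/n}^{k/n}|Y_k-R^{-1}(u)|\,|R(Y_k)-u|\,du.$$
The function $(\log R')'=H'(R)$ is bounded. Hence, on the $k$-th interval,
$$|R(Y_k)-u|\le C\,\frac{\tilde k}n\Big(|\delta_k|e^{C|\delta_k|}+\frac1{\tilde k}\Big).$$
The integral of $|Y_k-R^{-1}(u)|$ over that interval is at most $(|\delta_k|+C/\tilde k)/n$. Thus
$$\int G_n^2\,dx\le Ce^{C\max_k|\delta_k|}\,\frac1n\sum_k\big(\tilde k\,\delta_k^2+\tilde k^{-1}\big),$$
which is tight by (7.1).

**Step 3.** We have the identities
$$\sum_kr_kZ_k=n\int H(F_n)\,dx,\qquad\sum_k\log R'(Y_k)=n\int\log R'\,d\lambda-n\int H'(R)(F_n-R)\,dx.$$
Therefore $dQ_n/d\Pi_n=c_ne^{N_n}$, where $c_n$ is a constant and
$$N_n=\frac{\zeta^2}2+n\int\big[H(F_n)-H(R)-H'(R)(F_n-R)\big]\,dx.$$
By Step 2 and the central limit theorem for the sample median, $N_n$ is tight under both laws. A likelihood ratio is always tight under the reference law, and its reciprocal is tight under the other law. Hence $\log c_n$ is bounded, and the log-likelihood ratio is tight under both laws. This proves mutual contiguity and uniform integrability.

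Under $Q_n$ we have $N_n=\frac12\zeta^2+\frac12\int H''(R)\,G_n^2\,dx+o_P(1)$, and $G_n$ converges in law in $L^2(\mathbb R)$ by the central limit theorem in Hilbert space. So $N_n$ is approximated in probability by continuous functions of $\zeta$ and finitely many variables $\int\varphi'G_n\,dx=-S_n(\varphi)$ with $\varphi'\in C_c^1$. By contiguity and (a), $N_n$ is global under $\Pi_n$. Finally, $c_n=1/\mathbb E_{\Pi_n}e^{N_n}$ converges by uniform integrability. $\square$

**Proof of Theorem 1.7. Step 1.** Fix $t>0$. By the proof of Theorem 1.2, the ordered configuration at time $t$ has a global density with respect to $Q_n$. By Lemma 7.1, it then has a global density with respect to $\Pi_n$.

Integrating out the independent variable $\zeta$ shows that $d\pi_n^t/d\pi_n^0$ is a global density in example (II). Proposition 6.1 lets us send $t\to\infty$ uniformly in $n$. Hence $d\pi_n/d\pi_n^0$ exists and is a global density.

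**Step 2.** Let $g\in C_c^\infty(0,1)$, $f=-(Hg)'$ and $\varphi'=f\circ R$. Then $\int_0^1f=0$. By Lemma 7.1(a) and contiguity, $T_n(g)=S_n(\varphi)+o_P(1)$ for the particles at time $t$.

In the coordinate $u=R(x)$, the generator of (1.3) is $\partial_u(aH^2\partial_u)$. Let $f_s$ be the evolution of $f$ under its semigroup. By (1.4), the variable $T_n(g)$ converges under $\pi_n^t$ to a centered Gaussian law with variance
$$\operatorname{Var}_\lambda(\varphi_t)+2\int_0^t\!\!\int_0^1af_s^2\,du\,ds,\qquad\text{where }\varphi_t'=f_t\circ R.$$
The law $\lambda$ satisfies a Poincaré inequality, because $R'\ge c\min(R,1-R)$. Thus $\int f_t^2\,du$ decays exponentially, and so does $\operatorname{Var}_\lambda(\varphi_t)$. By Proposition 6.1, $T_n(g)$ converges under $\pi_n$ to a centered Gaussian law with variance
$$\mathcal V(f)=2\int_0^\infty\!\!\int_0^1af_s^2\,du\,ds.$$
Lemma 2.6(a) now gives contiguity and (1.7), with the operator whose quadratic form is $g\mapsto\mathcal V(f)$.

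**Step 3.** We identify this form with (1.6). Let $P_s(u)=-\int_0^uf_s$. Then $|P_s|\le C\min(u,1-u)$ and $P_0=Hg$. For $s>0$ the function $Hf_s'$ is bounded by (2.2), so $\partial_sP_s=aH^2P_s''$. Itô's formula then gives $P_s(u)=\mathbb E[(Hg)(M(s))\,|\,M(0)=u]$.

Two integrations by parts, in which the boundary terms vanish, yield
$$\frac d{ds}\int_0^1\frac{P_s^2}{H^2}\,du=2\int_0^1aP_sP_s''\,du=-2\int_0^1af_s^2\,du+\int_0^1a''P_s^2\,du.\tag{7.2}$$
By Hardy's inequality, $\int P_s^2/H^2\,du\le C\int f_s^2\,du\to0$. Integrating (7.2) over $s\in(0,\infty)$ shows that $\mathcal V(f)=\langle g,\mathcal C_\infty g\rangle$.

**Step 4.** Omitting $o(n)$ terms changes $T_n(g)$ by $o_P(1)$, so (a) follows from Lemma 2.6(b).

For (b), Lemma 2.6(a) shows that $d_{TV}(\pi_n,\pi_n^0)\to0$ if and only if $\mathcal C_\infty=I$. By (1.6), this holds when $a''=0$.

Conversely, suppose that $\mathcal C_\infty=I$, so that $\mathcal V(f)=\int P_0^2/H^2\,du$. Both sides are continuous in $f\in L_0^2(0,1)$, by the Poincaré and Hardy inequalities. The identity thus extends to all such $f$, and in particular to each $f_s$:
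$$2\int_s^\infty\!\!\int_0^1af_r^2\,du\,dr=\int_0^1\frac{P_s^2}{H^2}\,du.$$
Differentiating in $s$ and comparing with (7.2), we find $\int a''P_s^2\,du=0$ for all $s>0$. Letting $s\to0$ gives $\int a''H^2g^2\,du=0$ for every $g\in C_c^\infty(0,1)$. Hence $a''=0$. $\square$
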